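\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\oA}{\overline A}
\newcommand{\oC}{\overline C}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Twisted conjugacy in Artin groups of spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Artin group of spherical type has solvable twisted conjugacy problem. The main step is to determine the automorphisms of the Artin groups of types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and of their central quotients, which completes the classification of automorphisms in irreducible spherical type. As a corollary, every extension of an irreducible Artin group of spherical type by a torsion-free hyperbolic group has solvable conjugacy problem.
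\end{abstract}

\section{Introduction}

Given an automorphism $\varphi$ of a group $G$, two elements $u,v\in G$ are \emph{$\varphi$-twisted conjugate} if $v=\varphi(x)^{-1}ux$ for some $x\in G$. The \emph{twisted conjugacy problem} asks for an algorithm deciding this, where the input consists of $u$, $v$ and the images of the generators under $\varphi$. A subgroup $\Lambda\leqslant\Aut(G)$ is \emph{orbit decidable} if one can decide, given $u$ and $v$, whether $v$ is conjugate to $\alpha(u)$ for some $\alpha\in\Lambda$. Together, these two problems control conjugacy in extensions of $G$.

\begin{theorem}[Bogopolski, Martino, Ventura~\cite{BMV}]\label{ses}
Let $1\to G\to E\to H\to1$ be an exact sequence of finitely presented groups, where $G$ has solvable twisted conjugacy problem and $H$ is torsion-free hyperbolic. Then $E$ has solvable conjugacy problem if and only if the subgroup of $\Aut(G)$ induced by conjugation in $E$ is orbit decidable.
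\end{theorem}

Gonz\'alez-Meneses and Ventura~\cite{GMV} solved the twisted conjugacy problem for braid groups. Among other Artin groups, it has since been solved for the dihedral ones by Crowe~\cite{Cr1,Cr2}, and by Blufstein and Valiunas~\cite{BV} for those of large type whose outer automorphisms are generated by graph automorphisms and the global inversion. Here we treat the whole class to which braid groups belong.

Let $(W,S)$ be a finite Coxeter system. The associated \emph{Artin group of spherical type} is
$$
A=\Big\langle\, S \ \Big|\ \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\quad (s\neq t)\,\Big\rangle .
$$
It is a direct product of irreducible ones, of types $A_n$ (the braid groups), $B_n$, $D_n$, $I_2(m)$, or of one of the six \emph{exceptional} types $E_6,E_7,E_8,F_4,H_3,H_4$. We write $\oA=A/Z(A)$, and $\varepsilon$ for the automorphism inverting every element of $S$. An automorphism of $A$ or $\oA$ is \emph{standard} if it lies in the group generated by $\varepsilon$, the graph automorphisms and the inner automorphisms.

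The solutions mentioned above all start from a list of the automorphisms. For the infinite families such a list is available.

\begin{theorem}\label{known}
Let $A$ be irreducible.
\begin{itemize}
\item[(i)] In types $A_n$, $n\geqslant2$, and $D_n$, $n\geqslant5$, every automorphism of $\oA$ is standard {\rm\cite{DG,CC,CP,PS}}.
\item[(ii)] In type $B_n$, $n\geqslant3$, $\oA$ is the group of orientation-preserving mapping classes of a sphere with $n+2$ punctures that fix two given punctures {\rm\cite{CC}}. In type $D_4$, it is the pure mapping class group of a torus with three punctures {\rm\cite{So}}. In both cases $\Aut(\oA)$ is the normalizer of $\oA$ in the extended mapping class group {\rm\cite{CC,Ko}}.
\item[(iii)] In type $I_2(m)$, $\oA$ is $\Z/m*\Z/2$ for odd $m$ and $\Z/(m/2)*\Z$ for even $m$, and $\Out(\oA)$ is finite. For odd $m$, every automorphism of $A$ is standard {\rm\cite{GHMR}}.
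\end{itemize}
\end{theorem}

The last of these cases, $D_5$, was settled by Paris and Soroko~\cite{PS} in June 2026. Their account of the known cases contains no exceptional type, and to our knowledge even the finiteness of $\Out(\oA)$ was open for these six groups. We settle them, and deduce the general result.

\medskip\noindent
\textbf{Theorem~\ref{aut}.} \emph{If $A$ is of exceptional type, every automorphism of $\oA$ is standard. Moreover $\Out(A)\cong\Z/2$, except in type $F_4$, where $\Out(A)\cong(\Z\rtimes\Z/2)\times\Z/2$.}

\medskip\noindent
\textbf{Theorem~\ref{tcp}.} \emph{Every Artin group of spherical type has solvable twisted conjugacy problem.}

\medskip\noindent
\textbf{Theorem~\ref{cp}.} \emph{Every extension of an irreducible Artin group of spherical type by a torsion-free hyperbolic group has solvable conjugacy problem.}

\medskip
Theorem~\ref{tcp} includes reducible groups, whose outer automorphism groups can contain $GL_k(\Z)$. The algorithm depends on the group through finitely many constants, and we make no claim about its efficiency.

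Five of the exceptional types are handled with Bessis' theorem on roots of the full twist~\cite{Be}. It provides a subgroup of $A$, preserved up to conjugacy by all automorphisms, which is itself an Artin group of type $A_k$ or $B_k$. Type $H_3$ has no useful subgroup of this kind. There we use a ball quotient from~\cite{BHH,CHL} and a curvature theorem of Allcock~\cite{Al}. Belegradek~\cite{Bel} earlier proved rigidity for complements of disjoint hypersurfaces in ball quotients; our hypersurfaces cross. Once the automorphisms are known, the algorithm follows the approach through nonpositive curvature of~\cite{AB,BV}, applied to the spaces constructed in~\cite{HO,HHP}.

Section~2 collects the facts we need about Artin groups. Sections~3 and~4 prove Theorem~\ref{aut}. Section~5 solves the twisted conjugacy problem, and Section~6 deals with orbit decidability and extensions.

\section{Parabolic subgroups and roots of the full twist}

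Let $n=|S|$, let $V$ be the complexified reflection representation of $W$, and let $V^{\reg}$ be the complement of the reflecting hyperplanes, so that $A=\pi_1(V^{\reg}/W)$. We recall from~\cite{BS,De} that $A$ is torsion-free, of cohomological dimension $n$, and has solvable word and conjugacy problems. The {\bf prefix order}, in which $a\preccurlyeq b$ means that $a^{-1}b$ is a positive word, is a left-invariant lattice order with finite intervals. The Garside element is denoted $\Delta$. The {\bf full twist} $\tau=\Delta^2$ is central, and is represented by the loop $t\mapsto e^{2\pi it}v$. We call the elements of $S$ {\bf generators}, and write $\deg\colon A\to\Z$ for the exponent sum.

If $A$ is irreducible then $Z(A)=\gen z$, where $z=\Delta$ if $-1\in W$ and $z=\tau$ otherwise. Commutators have degree zero, so two elements commute in $\oA$ only if they commute in $A$. In particular $\oA$ has trivial centre. We often use the same letter for an element of $A$ and its image in $\oA$.

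For a reflection $r\in W$, let $\lk_r(g)$ be the signed number of times that a gallery representing $g\in A$ crosses the wall of $r$. If $w$ is the image of $g$ in $W$, then
$$
\lk_r(gh)=\lk_r(g)+\lk_{w^{-1}rw}(h).
$$
Also $\lk_r(\Delta)=1$ for every $r$, and $\lk_r$ vanishes on $A_J=\gen J$, for $J\subseteq S$, when $r\notin W_J$.

A {\bf parabolic subgroup} $P$ is a conjugate of some $A_J$. It is an Artin group, with a well defined full twist $\tau_P$. The functions $\lk_r$ show that, if $A$ is irreducible, a proper parabolic subgroup embeds in $\oA$. They also show that the full twists of a chain $A_{J_1}\subset\dots\subset A_{J_n}$, with $|J_i|=i$, generate a copy of $\Z^n$.

\begin{lemma}[\cite{Go,CGGW}]\label{twist}
Let $P,Q$ be parabolic subgroups, $g\in A$ and $a\neq0$. Then $gPg^{-1}=Q$ if and only if $g\tau_P^ag^{-1}=\tau_Q^a$.
\end{lemma}

Suppose that $P=\gen{s,t}$ has type $I_2(d)$ with $d$ odd. Then $P$ is generated by $st$ and $\Delta_P$, with the single relation $(st)^d=\Delta_P^2$, and both sides equal $\tau_P$. From $P/\gen{\tau_P}=\Z/d*\Z/2$ one reads off that the centralizers of $st$ and $s$ in $P$ are $\gen{st}$ and $\gen{s,\tau_P}$, and that every $d$-th root of $\tau_P$ in $P$ is conjugate to $st$. By Theorem~\ref{known}(iii), every automorphism of $P$ that preserves degrees is inner.

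The next lemma is a case of the convexity of summit sets, compare~\cite{LL}.

\begin{lemma}\label{positive}
If $g_1,\dots,g_m\in A$ commute pairwise and each is conjugate to a positive element, then they are simultaneously conjugate to positive elements.
\end{lemma}

\begin{proof}
The set $Y_i=\{y: y\preccurlyeq g_iy\}$ is nonempty, closed under meets, and invariant under left multiplication by the centralizer of $g_i$. By induction, take $y\in Y_1\cap\dots\cap Y_{m-1}$. Using a negative power of $\tau$, choose $y_0\in Y_m$ with $y_0\preccurlyeq y$. Then $y_0\preccurlyeq g_m^ay_0\preccurlyeq g_m^ay$ for all $a\geqslant0$, so the decreasing sequence $y\wedge g_my\wedge\dots\wedge g_m^ay$ stabilizes. Its final value lies in every $Y_i$.
\end{proof}

Finally we state Springer's theory of regular elements, together with its version for braid groups.

\begin{theorem}[{Springer~\cite{Sp}, Bessis~\cite[Theorems 0.3, 1.9, 12.4]{Be}}]\label{roots}
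Let $W$ be irreducible and $\zeta=e^{2\pi i/f}$. Then $\tau$ has an $f$-th root if and only if, for some $w\in W$, the space $U=\ker(w-\zeta)$ meets $V^{\reg}$. In that case:
\begin{itemize}
\item[(i)] The centralizer $W'$ of $w$ is a complex reflection group on $U$, whose hyperplanes are the traces of those of $W$ and whose degrees are the degrees of $W$ divisible by $f$. The quotient $U/W'$ is the subspace of $V/W$ on which the remaining basic invariants vanish, and $U^{\reg}/W'$ is aspherical.
\item[(ii)] Every $f$-th root of $\tau$ is conjugate to the element $\rho$ represented by $t\mapsto e^{2\pi it/f}v$, with $v\in U^{\reg}$. The inclusion identifies $\pi_1(U^{\reg}/W')$ with the centralizer of $\rho$ in $A$.
\end{itemize}
\end{theorem}

\section{Automorphisms in types $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$}

In this section $A$ has one of these five types. We apply Theorem~\ref{roots} with $f$ equal to the prime $d$ in the table below, and we let $C$ be the centralizer of $\rho$. In each case $W'$ is a Shephard group. Hence $C$ is an Artin group, of rank $k=\dim U$, whose generators are loops around the reflecting hyperplanes of $W'$~\cite{OS,BMR}. Their conjugates in $C$ are the {\bf braid reflections}. The centre of $C$ is generated by the class $\beta$ of $t\mapsto e^{2\pi it/|Z(W')|}v$, see~\cite{BMR}.
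$$
\begin{array}{l|ccccc}
\text{type of }A & E_6&E_7&E_8&F_4&H_4\\ \hline
d&3&3&3&3&5\\
W'&G_{25}&G_{26}&G_{32}&G_5&G_{16}\\
\text{type of }C&A_3&B_3&A_4&B_2&A_2\\
\deg\beta&24&21&40&8&12
\end{array}
$$
The order of $Z(W')$ is $d$ in type $E_6$ and $2d$ otherwise. Therefore $\beta^d=z$ and $\rho\in\{\beta,\beta^2\}$, and $C$ is also the centralizer of $\beta$. We put $\oC=C/\gen\beta$.

\begin{lemma}\label{torsion}
\begin{itemize}
\item[(i)] Every subgroup of order $d$ of $\oA$ is conjugate to $\gen\beta$.
\item[(ii)] If $x\in A$ has order $2$ in $\oA$, its centralizer in $A$ contains no $\Z^n$.
\item[(iii)] No conjugate of a generator of $A$ commutes with $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ have prime order $p$ in $\oA$, say $x^p=z^a$. Since $A$ is torsion-free, $p\nmid a$. If $p=d$, some element $x^iz^j$ with $d\nmid i$ is a $d$-th root of $\tau$, and (i) follows from Theorem~\ref{roots}.

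If $p=2$ we may assume $x^2=z$. Then $x$ is an $f$-th root of $\tau$, with $f=2$ in type $E_6$ and $f=4$ otherwise. Some degree of $W$ is not divisible by $f$. So the centralizer of $x$ is the fundamental group of an aspherical affine variety of dimension less than $n$, and its cohomological dimension is less than $n$. This gives (ii).

If (iii) failed, $w$ would commute with a reflection. Having odd order, $w$ would fix the corresponding root. This root would be orthogonal to $U$, but $U$ meets $V^{\reg}$.
\end{proof}

In type $E_7$ we take $w$ in the parabolic subgroup of type $E_6$, and denote by $\omega$ the fundamental weight orthogonal to that subsystem. The other roots have inner product $\pm1$ with $\omega$, and their projections to $\omega^\perp$ have squared length $4/3$.

\begin{lemma}\label{local}
Each braid reflection $\sigma\in C$ determines a parabolic subgroup $P_\sigma$ of $A$ containing it, with the following properties.
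\begin{itemize}
\item[(i)] Either $P_\sigma=\gen{s,t}$ has type $I_2(d)$ and $\sigma=st$, or $P_\sigma=\gen{s,s',s''}$ has type $A_1^3$ and $\sigma=ss's''$. The second case occurs only in type $E_7$, for the conjugates of the generator $\sigma_1$ of $C$ that is not conjugate to the other two.
\item[(ii)] $gP_\sigma g^{-1}=P_{g\sigma g^{-1}}$ for all $g\in C$.
\item[(iii)] Every reflection of $W$ lies in the image of some $P_\sigma$. In type $E_7$, those arising in the first case of {\rm(i)} are the reflections of the subsystem $E_6$.
\item[(iv)] The subgroups $P_\sigma$ generate $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\sigma$ as a path to a point near a generic point $x$ of a hyperplane $L$ of $W'$, followed by a small loop around $L$ and the same path backwards. The local fundamental group of $V^{\reg}/W$ at $x$, transported along this path, is a parabolic subgroup $P_\sigma$ containing $\sigma$. Its image in $W$ is the stabilizer $W_x$. Let $e$ be the order of the stabilizer of $x$ in $W'$, that is, of the centralizer of $w$ in $W_x$. Then $\sigma^e$ is represented by $t\mapsto x+e^{2\pi it}v$, for a small $v\in U$ orthogonal to $L$. Hence $\sigma^e=\tau_{P_\sigma}$. By Lemma~\ref{twist}, $P_\sigma$ depends only on $\sigma$, and (ii) holds.

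Let $V'$ be the real reflection representation, or $\omega^\perp$ in type $E_7$. Its complexification is $U\oplus\overline U$. So the line in $U$ orthogonal to $L$ corresponds to a real plane $\Pi\subset V'$, on which $w$ is a rotation of order $d$. The roots of $W_x$ are those whose projection to $V'$ lies in $\Pi$.

Suppose that $\Pi$ contains a root, as it must outside type $E_7$. The roots in $\Pi$ form a $w$-invariant parabolic subsystem of rank two, necessarily $I_2(d)$. In type $E_7$ no further root projects to $\Pi$, because the weight lattice of $A_2$ has no vector of squared length $4/3$. Thus $e=d$, and $\sigma$ is a $d$-th root of the full twist of $P_\sigma$. This is the first case of (i).

Suppose that $\Pi$ contains no root. Take two distinct roots that project to $\Pi$ and have inner product $1$ with $\omega$. Their inner product is not $1$, since their difference would be a root in $\Pi$. It is not negative, since it is an integer and is at least $2/3-4/3$. So they are orthogonal, and the roots of $W_x$ are $\pm\alpha,\pm w\alpha,\pm w^2\alpha$, of type $A_1^3$. Here $e=2$, which singles out the class of $\sigma_1$ in $G_{26}$, and $\sigma^2=\tau_{P_\sigma}$ gives $\sigma=ss's''$. This proves (i). It also proves (iii), since every hyperplane of $W$ cuts $U$ in a hyperplane of $W'$.

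For (iv), let $f_n$ be the basic invariant of highest degree, and call a line in $V/W$ vertical if it is parallel to the $f_n$-axis. The discriminant is monic in $f_n$~\cite[Theorem 2.4]{Be}. By the Zariski--van Kampen theorem, the loops in a generic vertical line generate $A$. As $d$ divides the degree of $f_n$, the subspace $U/W'$ is a union of vertical lines. Choose one of them, $\Lambda$, that avoids the image of the points lying on two or more hyperplanes of $W'$; this image has codimension two. Let $\Lambda'$ be a generic vertical line of $V/W$ close to $\Lambda$. The discriminant meets $\Lambda'$ inside small discs close to the points where it meets $\Lambda$. So $A$ is generated by loops in these discs, joined to the base point by paths that can be pushed into $\Lambda$. Each such loop lies in some $P_\sigma$.
\end{proof}

We call $\sigma$ {\bf dihedral} in the first case of (i). Dihedral braid reflections have degree $2$, and in type $E_7$ the others have degree $3$.

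Let us list the outer automorphisms of $\oC$. In type $A_k$ the only nontrivial one is the inversion of the generators. In types $B_2$ and $B_3$ the group $\Out(\oC)$ is $(\Z/2)^2$, generated by the inversion and one more class $\kappa$. In type $B_2$, where $\oC=\Z/2*\Z$, the class $\kappa$ exchanges the two generators. In type $B_3$ it comes from an orientation-preserving homeomorphism exchanging the two special punctures of Theorem~\ref{known}(ii). It preserves the set of half twists, which are the dihedral braid reflections. It sends $\sigma_1$, the twist about a curve enclosing one special and one ordinary puncture, to a conjugate of $(\sigma_1\sigma_2)^2$, the twist about a curve enclosing that special puncture and two ordinary ones. In particular:
\begin{equation}\label{dih}
\begin{array}{c}
\text{every automorphism of $\oC$ sends each dihedral braid reflection}\\
\text{to a dihedral braid reflection or to the inverse of one.}
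\end{array}
\end{equation}
The following proposition transfers this information from $C$ to $A$.

\begin{proposition}\label{key}
Let $\varphi\in\Aut(\oA)$, and let $\sigma,\sigma'$ be dihedral braid reflections. If $\varphi(\sigma)=\sigma'^{\,e}\beta^j$ with $e=\pm1$, then $\varphi(P_\sigma)=P_{\sigma'}$.
\end{proposition}

\begin{proof}
Regard $P=P_\sigma$ and $P'=P_{\sigma'}$ as subgroups of $\oA$. Taking $d$-th powers gives $\varphi(\tau_P)=\tau_{P'}^e$. So $\varphi$ maps the centralizer $N$ of $\tau_P$ in $\oA$ onto the centralizer $N'$ of $\tau_{P'}$. By Lemma~\ref{twist}, $N$ normalizes $P$. It preserves degrees in $P$, so it acts by inner automorphisms. Hence
$$
N/\gen{\tau_P}=X\times Y,
$$
where $X=P/\gen{\tau_P}\cong\Z/d*\Z/2$ and $Y$ is the image of the centralizer of $P$. With the same notation for $P'$, we get
$$
N'/\gen{\tau_{P'}}=X'\times Y'=\varphi(X)\times\varphi(Y).
$$
We shall use three observations.
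\begin{itemize}
\item[(a)] If $g\in N'$ has finite order and commutes with $h\in N'$ modulo $\gen{\tau_{P'}}$, then $g$ commutes with $h$. Indeed, raising $hgh^{-1}=g\tau_{P'}^a$ to the order of $g$ gives $a=0$.
\item[(b)] The preimage of $N'$ in $A$ contains $\Z^n$, generated by the full twists of a chain through $P'$.
\item[(c)] Some conjugate $u$ of a generator lies outside $P'$ and centralizes it. This is visible in the five Coxeter graphs.
\end{itemize}
The projections of $\varphi(X)$ and $\varphi(Y)$ to $X'$ commute and generate $X'$. Nontrivial elements of $X'$ have cyclic centralizers, so one of the two projections is trivial.

\medskip
Suppose first that $\varphi(X)\subseteq Y'$; we shall reach a contradiction. We have $Y'=\varphi(X)\times R$, with $R=Y'\cap\varphi(Y)$. Since $\sigma'\notin Y'$, the exponent $j$ is not a multiple of $d$. The group $R$ commutes with $\sigma'$ and with $\varphi(\sigma)$, hence with $\beta$. By (a), the preimage of $R$ in $A$ lies in $C$. This preimage is a central extension of $R$ by $\gen{\tau_{P'},z}\cong\Z^2$, and $C$ has cohomological dimension $k$. So free abelian subgroups of $R$ have rank at most $k-2$.

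On the other hand, $X'\times\varphi(X)\times R$ contains $\Z^{n-2}$ by (b), and its first two factors are virtually free. So $R$ contains $\Z^{n-4}$, and $n\leqslant k+2$. This excludes types $E_6,E_7,E_8$. In types $F_4$ and $H_4$ we have $k=2$, so $R$ is a torsion group, and $N'/\gen{\tau_{P'}}$ is generated by elements of finite order.

To see that this is impossible, conjugate so that $P'=A_J$ and $u\in S$. Let $T_1$ be the set of reflections outside $W_J$ that commute with $W_J$, and $T_2$ the set of the other reflections outside $W_J$. Both are nonempty and invariant under the normalizer of $W_J$. Therefore
$$
\lambda(g)=\frac1{|T_1|}\sum_{r\in T_1}\lk_r(g)-\frac1{|T_2|}\sum_{r\in T_2}\lk_r(g)
$$
is a homomorphism from the normalizer of $A_J$ to $\mathbb Q$. It kills $z$ and $\tau_{P'}$, and $\lambda(u)\neq0$. This is the desired contradiction.

\medskip
Thus $\varphi(Y)\subseteq Y'$, and $\varphi(X)$ projects onto $X'$. This projection is an isomorphism, because $X\cong X'$ is Hopfian. Hence $\varphi(X)\cap Y'=1$ and $Y'=\varphi(Y)$, so $\varphi(X)$ commutes with $Y'$. As $\sigma'$ also commutes with $Y'$, so does $\beta^j$. By (a), (c) and Lemma~\ref{torsion}(iii), $d$ divides $j$. So $\varphi(\sigma)=\sigma'^{\,e}\in P'$.

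The group $P$ is generated by $\sigma$ and $\Delta_P$. Write $\varphi(\Delta_P)=pc$, where $p\in P'$ and $c$ centralizes $P'$. The image of $p$ in $X'$ has order $2$. Moving a power of $\tau_{P'}$ from $p$ to $c$, we may assume that $p$ is conjugate in $P'$ to $\Delta_{P'}^e$. Then $\tau_{P'}^e=\varphi(\Delta_P)^2=\tau_{P'}^ec^2$, so $c^2=1$. The image of $c$ commutes with both $X'$ and $Y'$, so $c$ is central in $N'$ by (a). Now (b) and Lemma~\ref{torsion}(ii) give $c=1$. Therefore $\varphi(P)\subseteq P'$. Equality holds because $\varphi(P)$ contains $\tau_{P'}$ and maps onto $X'$.
\end{proof}

\begin{corollary}\label{lift}
Every automorphism of $\oA$, possibly after composition with $\varepsilon$, is induced by an automorphism of $A$ that sends generators to conjugates of generators.
\end{corollary}

\begin{proof}
Let $\varphi\in\Aut(\oA)$. By Lemma~\ref{torsion}(i) we may assume that $\varphi$ preserves $\gen\beta$. It then preserves the centralizer $C/\gen z$ and induces an automorphism of $\oC$. By~(\ref{dih}) and Proposition~\ref{key}, $\varphi$ maps each $P_\sigma$ with $\sigma$ dihedral onto another such subgroup. By Lemma~\ref{local}(iii), every $s\in S$ is conjugate to a generator of one of these subgroups. So, by Theorem~\ref{known}(iii), $\varphi(s)$ has a lift $\tilde\varphi(s)\in A$ that is conjugate to a generator or to the inverse of one. This lift is unique, since $\deg z>2$.

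Conjugate generators have lifts of the same degree. Hence the two sides of each defining relation, evaluated at the lifts, have the same degree and the same image in $\oA$, and so they are equal. Thus $\tilde\varphi$ extends to an endomorphism of $A$. By uniqueness, the lift of $\varphi^{-1}$ is its inverse. Finally, $\tilde\varphi(z)=z^{\pm1}$ and $z$ is a positive word, so the degrees of the $\tilde\varphi(s)$ all have the same sign.
\end{proof}

\begin{proposition}\label{five}
In types $E_6,E_7,E_8,F_4$ and $H_4$, every automorphism of $\oA$ is standard.
\end{proposition}

\begin{proof}
By Corollary~\ref{lift}, it suffices to consider $\varphi\in\Aut(A)$ sending generators to conjugates of generators. In type $F_4$ we compose with the graph automorphism if necessary, so that in all cases $\varphi$ acts trivially on the abelianization of $A$. We shall prove that $\varphi$ is inner.

We have $\varphi(\tau)=\tau$, so by Theorem~\ref{roots} we may assume $\varphi(\rho)=\rho$. Then $\varphi(C)=C$ and $\varphi(\beta)=\beta$. The induced automorphism of $\oC$ preserves degrees modulo $\deg\beta$. Since $2\not\equiv-2$ modulo $\deg\beta$, its outer class is trivial or $\kappa$. In type $E_7$ the class $\kappa$ is excluded because $\deg\sigma_1=3$ and $\deg(\sigma_1\sigma_2)^2=10$ differ modulo $21$. In type $F_4$ it is excluded because the two generators of $C$ and $\beta$ have images $(2,0)$, $(0,2)$ and $(4,4)$ in the abelianization of $A$. After conjugating by an element of $C$, we may thus assume that $\varphi$ is the identity on $\oC$. Comparing degrees, it is the identity on $C$.

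Let $\sigma$ be dihedral. By Proposition~\ref{key}, $\varphi$ induces an automorphism of $P_\sigma\leqslant\oA$. This automorphism fixes $\sigma$, so it is conjugation by a power of $\sigma$. Comparing degrees, the same holds in $A$.

Let $\sigma=ss's''$ be non-dihedral. By Lemma~\ref{positive}, the elements $\varphi(s),\varphi(s'),\varphi(s'')$ are simultaneously conjugate to three commuting generators. They therefore generate a parabolic subgroup with full twist $\sigma^2$, which is $P_\sigma$ by Lemma~\ref{twist}. The only conjugates of generators in $P_\sigma\cong\Z^3$ are $s,s',s''$, as one sees by applying the functions $\lk_r$ to their squares. So $\varphi$ permutes $s,s',s''$.

Now fix a dihedral $\sigma_0$. The conjugations by powers of $\sigma_0$ form a subgroup of $\Aut(P_{\sigma_0})$ of prime order $d$. Conjugation by $\beta$ is the identity on $C$, so it induces an element of this subgroup, which is nontrivial by Lemma~\ref{torsion}(iii). Composing $\varphi$ with conjugation by a power of $\beta$, we may assume that it is the identity on $P_{\sigma_0}$. By Lemma~\ref{local}(ii), it is then the identity on $P_\sigma$ for all $\sigma$ conjugate to $\sigma_0$ in $C$. In types $E_6,E_8,H_4$ these are all the braid reflections, and $\varphi=\mathrm{id}$ by Lemma~\ref{local}(iv).

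In types $E_7$ and $F_4$ there is a second conjugacy class of braid reflections; let $\sigma$ belong to it. The automorphism of $W$ induced by $\varphi$ fixes the reflections of a root subsystem $\Psi$, which is $E_6$ in type $E_7$ and consists of the roots of one length in type $F_4$. It permutes the three reflections in the image of $P_\sigma$, whose roots we write as $\pm\alpha,\pm w\alpha,\pm w^2\alpha$. If it sends the reflection of $\alpha$ to that of $\alpha'$, then $\alpha$ and $\alpha'$ are orthogonal to the same roots of $\Psi$. These roots span the hyperplane $\alpha^\perp\cap V'$ of $V'$; in type $E_7$ they form a subsystem $D_5$. The projections of $\alpha,w\alpha,w^2\alpha$ to $V'$ are pairwise non-proportional, so $\alpha'=\pm\alpha$. Hence the three reflections are fixed. By the description of $\varphi|_{P_\sigma}$ above, $\varphi$ is the identity on $P_\sigma$. Again $\varphi=\mathrm{id}$.
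\end{proof}

\section{Automorphisms in type $H_3$}

Let $A$ have type $H_3$, with $m_{s_1s_2}=5$, $m_{s_2s_3}=3$ and $m_{s_1s_3}=2$. We write $A_{12},A_{23}$ for the two dihedral subgroups, and $\tau_{12},\tau_{23}$ for their full twists.

The reflecting planes give $15$ lines in $\mathbb P^2$, with $15$ double, $10$ triple and $6$ quintuple points. Each line contains two points of each kind. Let $M$ be the complement of the lines, $\pi=\pi_1(M)$, and $I=W/\{\pm1\}$, the alternating group on five letters. Then $\oA$ is the orbifold fundamental group of $M/I$, and $\oA/\pi=I$.

Let $\Sigma$ be the blow-up of $\mathbb P^2$ at the triple and quintuple points. Then $M=\Sigma\setminus D$, where $D$ is a normal crossing divisor. It consists of the strict transforms $L_i$ of the lines and the exceptional curves $E_j$ and $F_l$ over the triple and quintuple points. Make $\Sigma$ an orbifold with isotropy of order $5$ along the $L_i$ and the $E_j$. This orbifold is known to be a ball quotient~\cite{BHH,CHL}. We include the verification, since we also need the geometry of $D$.

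\begin{lemma}\label{ball}
The orbifold $\Sigma$ has an $I$-invariant complex hyperbolic metric, for which the components of $D$ are totally geodesic and meet orthogonally.
\end{lemma}

\begin{proof}
If $h$ is the class of a line, the orbifold canonical class is
$$
K=9h-\tfrac35\textstyle\sum E_j-3\sum F_l=\tfrac35\sum L_i+\tfrac65\sum E_j .
$$
So $K^2=117/5$, and $K$ has degrees $9/5$, $3/5$ and $3$ on $L_i$, $E_j$ and $F_l$.

Any other irreducible curve $\Gamma$ has $K\cdot\Gamma>0$ unless it misses all the $L_i$ and $E_j$. Suppose that it does, and let $m$ be its degree. Any two quintuple points span one of the $15$ lines, so $\Gamma$ has multiplicity $m/2$ at each of them. Then $\Gamma^2=-m^2/2$ and $\Gamma$ is orthogonal to the ordinary canonical class, so $m=2$ by adjunction. A conic through the six points would be unique, hence $I$-invariant. But the invariant conic has no real points, and the six points are real. Thus $K$ is ample, by Nakai's criterion.

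The orbifold Euler number, summed over $M$, the three kinds of open curves and the three kinds of crossings, is
$$
32-12-2-18+\tfrac35+\tfrac65+6=\tfrac{39}5=\tfrac13K^2 .
$$
By the equality case of the Miyaoka--Yau inequality for orbifolds~\cite{KNS}, $\Sigma$ is a quotient of the ball. The metric is $I$-invariant, by uniqueness of the K\"ahler--Einstein metric.

By the Gauss equation, a smooth curve $\Gamma$ in a compact ball quotient satisfies $2K\cdot\Gamma\leqslant-3e(\Gamma)$, with equality exactly when it is totally geodesic. The orbifold Euler numbers of $L_i$, $E_j$ and $F_l$ are $-6/5$, $-2/5$ and $-2$, so equality holds for all of them. Finally, at each crossing one branch is the mirror of a reflection of order $5$ that preserves the other branch. So the branches are orthogonal.
\end{proof}

Allcock~\cite{Al} proved the following (see also~\cite[Section 4]{BH}). Remove from complex hyperbolic space, with curvature at most $-1$, a locally finite family of complex hyperplanes, any two of which are disjoint or orthogonal. Then the metric completion of the universal cover of the complement is CAT$(-1)$. By Lemma~\ref{ball}, the completion $X$ of the universal cover of $M$ is therefore CAT$(-1)$. The group $\oA$ acts on $X$ by isometries, and $X/\pi=\Sigma$.

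Cover $\Sigma$ by small bidiscs meeting $D$ in zero, one or two coordinate axes. The local fundamental groups are $1$, $\Z$ or $\Z^2$, and they inject into $\pi$, since they inject into $H_1(M)$. Each component of the preimage of a bidisc in $X$ is thus a product of two factors, each a disc or the infinite cyclic branched cover of a disc. Its stabilizer in $\pi$ is the local group, which fixes a point. The stabilizer in $\pi$ of a point of $X$ is its local group.

A {\bf sheet} is the closure of a component of the preimage in $X$ of $D\setminus\{\text{crossings}\}$. Its pointwise stabilizer in $\oA$ is infinite cyclic. It is generated by a conjugate of $s_3$, $\tau_{23}$ or $\tau_{12}$, according to whether the sheet lies over an $L_i$, an $E_j$ or an $F_l$. We call these conjugates {\bf meridians}, and write $C(g)$ for the centralizer of $g$ in $\oA$.

Let $L$ be the line fixed by $s_3$. Its stabilizer in $I$ is the Klein group generated by the images of $s_1$ and $s_3$. The involution $s_1$ acts on $L$, and its fixed points are the two double points of the arrangement on $L$. Removing the six multiple points from $L$ and dividing by $s_1$, we obtain a sphere $O$ with four punctures.

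\begin{lemma}\label{meridians}
\begin{itemize}
\item[(i)] If $y$ is a meridian and $a\neq0$, then $C(y^a)=C(y)$. Moreover $C(\tau_{12})=A_{12}$, $C(\tau_{23})=A_{23}$ and $C(s_3)/\gen{s_3}=\pi_1(O)$. The peripheral subgroups of $\pi_1(O)$ are generated by the images of the meridians, other than $s_3$, that commute with $s_3$.
\item[(ii)] If $y\neq y'$ are commuting meridians and $ab\neq0$, then $C(y^ay'^b)$ is virtually abelian.
\item[(iii)] If $1\neq g\in\pi$ and $C(g)$ contains a non-abelian free group, then $g$ is a power of a meridian.
\end{itemize}
\end{lemma}

\begin{proof}
Fixed point sets in $X$ are convex. If the sheets of $y$ and $y'$ cross at a point $x$ and $ab\neq0$, then $x$ is an isolated fixed point of $y^ay'^b$, hence the only one. The centralizer of $y^ay'^b$ then fixes $x$, so it is virtually abelian.

The local description and convexity also show that the fixed set of $y^a$ is exactly the sheet $Y$ of $y$. So $C(y^a)$ preserves $Y$. Conversely, an element preserving $Y$ commutes with its meridian. The sheet $Y$ is simply connected, and its points over crossings have contractible punctured neighbourhoods in $Y$. Removing these points therefore leaves the universal cover of the corresponding open curve of $D$. Hence $C(y)/\gen y$ is the orbifold fundamental group of the quotient of that open curve by its stabilizer in $I$. This gives the three centralizers in (i).

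If a meridian $y'\neq y$ commutes with $y$, it preserves $Y$, and it fixes the projection to $Y$ of any of its fixed points. So the two sheets cross. Conversely, the meridians of crossing sheets commute, and each represents a loop around a puncture in the quotient curve of the other. This completes (i) and (ii).

For (iii), since $\Sigma$ is compact there is $\eta>0$ such that every $\eta$-ball in $X$ lies in a component of the preimage of a bidisc. So an element of $\pi$ with no fixed point has translation length at least $\eta$. As $X$ is complete and CAT$(-1)$, such an element has a unique axis. Its centralizer in $\pi$ acts on the axis by translations, with kernel inside a local group, and so is metabelian. Thus $g$ has a fixed point and lies in a local group. By (ii), it is a power of a meridian.
\end{proof}

\begin{proposition}\label{H3}
In type $H_3$, every automorphism of $\oA$ is standard.
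\end{proposition}

\begin{proof}
Let $\varphi\in\Aut(\oA)$ and let $y$ be a meridian. The group $C(y)/\gen y$ is free of rank $3$, or $\Z/3*\Z/2$, or $\Z/5*\Z/2$, according to the conjugacy class of $y$. By Lemma~\ref{meridians}(iii), some nontrivial power of $\varphi(y)$ is a power of a meridian $y'$. By Lemma~\ref{meridians}(i), $\varphi(C(y))=C(y')$. Comparing centres and central quotients, $\varphi(y)=y'^{\pm1}$ and $y'$ is conjugate to $y$.

In particular, after a conjugation $\varphi$ preserves $A_{12}$. By Theorem~\ref{known}(iii), after composing with a standard automorphism we may assume that $\varphi$ is the identity on $A_{12}$. Then $\varphi$ permutes the conjugates of $s_1$, so it preserves $\pi$, the normal closure of $s_1^2$. The induced automorphism of $I$ is the identity on the image $I_x$ of $A_{12}$, which is the stabilizer of a quintuple point $x$. This dihedral group of order $10$ has trivial centralizer in $\Aut(I)$, so $\varphi$ acts trivially on $I$.

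Let $G_x$ be the preimage of $I_x$ in $\oA$. Projection from $x$ maps $M$ to $\mathbb P^1$ minus five points, and is $I_x$-equivariant. It induces a homomorphism
$$
q\colon G_x\longrightarrow Q=\pi_1^{\mathrm{orb}}\big((\mathbb P^1\setminus\{5\text{ points}\})/I_x\big),
$$
which maps $A_{12}$ onto $Q$. Its kernel is generated by the loops around the ten lines not through $x$. These are the squares of those conjugates of $s_1$ whose image in $I$ lies outside $I_x$. Hence $\varphi$ preserves $G_x$ and $\ker q$. As it is the identity on $A_{12}$, we have $q\circ\varphi=q$.

Write $\varphi(s_3)=gs_3g^{-1}$. The image of $g$ in $I$ centralizes that of $s_3$, so it lies in the image of $\gen{s_1,s_3}$. We may therefore take $g\in\pi$. Put $\psi(a)=g^{-1}\varphi(a)g$. Then $\psi$ fixes $s_3$ and induces an automorphism $f$ of $\pi_1(O)$, which preserves the peripheral structure by Lemma~\ref{meridians}(i). By the Dehn--Nielsen--Baer theorem~\cite[Chapter 8]{FM}, $f$ is induced by a homeomorphism of $O$. We claim that $f$ is inner.

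The line $L$ does not pass through $x$, so the projection identifies $L$ with $\mathbb P^1$. The five lines through $x$ meet $L$ in five of its six multiple points, and the sixth is necessarily fixed by $s_1$. Thus
$$
\Omega=(\mathbb P^1\setminus\{5\text{ points}\})/\gen{s_1}
$$
is the orbifold obtained from $O$ by filling one puncture with a cone point of order $2$. The natural map $(C(s_3)\cap G_x)/\gen{s_3^2}\to C(s_3)/\gen{s_3}$ is an isomorphism. Through it, $q$ induces the homomorphism $\pi_1(O)\to\pi_1^{\mathrm{orb}}(\Omega)\leqslant Q$ given by this filling.

Since $q\circ\varphi=q$ and $q(g)\in q(\pi)\leqslant\pi_1^{\mathrm{orb}}(\Omega)$, the automorphism $f$ descends to an inner automorphism of $\pi_1^{\mathrm{orb}}(\Omega)$. So the homeomorphism inducing $f$ preserves the orientation and each puncture, and it extends to $\Omega$. A homeomorphism of a hyperbolic $2$-orbifold that acts as an inner automorphism is isotopic to the identity relative to the cone points~\cite{MH}. This proves the claim.

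Composing $\psi$ with conjugation by an element of $C(s_3)$, we may assume $f=\mathrm{id}$. Then $\psi(s_1)=s_1s_3^a$ and $\psi(\tau_{23})=\tau_{23}s_3^b$ for some $a,b$. The centralizers of these elements contain non-abelian free groups, so $a=b=0$ by Lemma~\ref{meridians}(ii). Hence $\psi$ preserves $A_{23}=C(\tau_{23})$. As it fixes $s_3$, it acts on $A_{23}$ as conjugation by a power of $s_3$. This conjugation also fixes $s_1$, so it equals $\psi$.
\end{proof}

\begin{theorem}\label{aut}
If $A$ is of exceptional type, every automorphism of $\oA$ is standard. Moreover $\Out(A)\cong\Z/2$, except in type $F_4$, where $\Out(A)\cong(\Z\rtimes\Z/2)\times\Z/2$.
\end{theorem}

\begin{proof}
The first statement is Propositions~\ref{five} and~\ref{H3}. The graph automorphism of $E_6$ is conjugation by $\Delta$, and the only other nontrivial graph automorphism is that of $F_4$, say $\gamma$. Looking at the abelianization of $\oA$, we get $\Out(\oA)=\gen\varepsilon\cong\Z/2$, or $\Out(\oA)=\gen{\varepsilon,\gamma}\cong(\Z/2)^2$ in type $F_4$.

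The kernel of $\Aut(A)\to\Aut(\oA)$ consists of the maps $T_\mu(x)=xz^{\mu(x)}$, where $\mu\colon A\to\Z$ is a homomorphism with $\mu(z)\in\{0,-2\}$. Outside type $F_4$, $\mu$ is a multiple of $\deg$ and $\deg z>2$, so $\mu=0$. In type $F_4$, $z$ has image $(12,12)$ in the abelianization of $A$. So $\mu(z)=0$ and the kernel is infinite cyclic. It is centralized by $\varepsilon$ and inverted by $\gamma$.
\end{proof}

\section{The twisted conjugacy problem for Artin groups of spherical type}

We first solve the problem in $\oA$, where we also compute the stabilizer of an element under twisted conjugation. The stabilizer is what allows us to return to $A$.

\begin{definition}
An automorphism $\theta$ of a finitely generated group $G$ is {\bf tame} if there is a constant $K$ with the following property. Whenever $v=\theta(x)^{-1}ux$, there is a path $1=x_0,x_1,\dots,x_m=x$ in the Cayley graph such that
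$$
|\theta(x_i)^{-1}ux_i|\leqslant K(|u|+|v|+1)\quad\text{for all }i,
$$
where $|\cdot|$ denotes word length.
\end{definition}

Recall that a geodesic metric space is {\bf injective} if every family of pairwise intersecting closed balls has a common point. The next lemma is the usual argument for conjugacy in semihyperbolic groups~\cite{AB}.

\begin{lemma}\label{inj}
Let $G$ act metrically properly and coboundedly by isometries on an injective space $X$. Let $\theta\in\Aut(G)$, and suppose that some isometry $f$ of $X$ satisfies $f\circ g=\theta(g)\circ f$ for all $g\in G$. Then $\theta$ is tame.
\end{lemma}

\begin{proof}
By Lang~\cite[Proposition 3.8]{La}, one can choose geodesics $\gamma_{p,q}\colon[0,1]\to X$, equivariantly under all isometries, so that
$$
d(\gamma_{p,q}(t),\gamma_{p',q'}(t))\leqslant(1-t)\,d(p,p')+t\,d(q,q').
$$
Fix $o\in X$. The orbit map $g\mapsto go$ is a quasi-isometry. The function $\delta(p)=d(fp,up)$ is $2$-Lipschitz, and for $y\in G$ we have
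$$
\delta(yo)=d\big(fo,\theta(y)^{-1}uy\,o\big).
$$
So $\delta(yo)$ and $|\theta(y)^{-1}uy|$ bound each other linearly, with constants independent of $u$ and $y$. Along $\gamma_{o,xo}$, the function $\delta$ is at most $\max\{\delta(o),\delta(xo)\}$. It now suffices to take a path from $1$ to $x$ whose image in $X$ stays within a uniform distance of this geodesic.
\end{proof}

\begin{proposition}\label{tame}
Let $A$ be irreducible and not cyclic. Then $\Out(\oA)$ is finite, and each outer class contains a tame automorphism.
\end{proposition}

\begin{proof}
Finiteness follows from Theorems~\ref{known} and~\ref{aut}.

In type $I_2(m)$ the group $\Aut(\oA)$ is virtually free, so it acts properly and cocompactly on a tree. In types $B_n$ and $D_4$ it has finite index in an extended mapping class group. The latter is hierarchically hyperbolic, as it preserves the structure on the marking graph given in~\cite{BHS}. So it acts metrically properly and coboundedly on an injective space~\cite{HHP}. In these cases Lemma~\ref{inj} applies to all automorphisms of $\oA$.

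In the remaining types, each outer class is represented by an element $\theta$ of the group generated by $\varepsilon$ and the graph automorphisms. Consider the Cayley graph of $A$ with respect to the interval $[\Delta^{-1},\Delta]$. Its balls are the intervals $[g\Delta^{-r},g\Delta^r]$ of the prefix lattice, and it is a Helly graph~\cite{HO}. Hence it lies at bounded distance from its injective hull, to which all its automorphisms extend~\cite{CCGHO}. Graph automorphisms preserve $\preccurlyeq$ and fix $\Delta$, while $\varepsilon$ reverses $\preccurlyeq$ and inverts $\Delta$. So $\theta$ acts on this graph, and it is tame on $A$ by Lemma~\ref{inj}.

To pass to $\oA$, note that $g\mapsto(\bar g,\deg g)$ embeds $A$ in $\oA\times\Z$ with finite index, so it is a quasi-isometry. Suppose that $\bar v=\theta(\bar x)^{-1}\bar u\bar x$ in $\oA$. Choose lifts with $|u|=|\bar u|$ and $|\deg x|\leqslant\deg z$, and put $v=\theta(x)^{-1}ux$. Then $|\deg v|\leqslant|u|+2\deg z$, so $|v|$ is linearly bounded in terms of $|\bar u|+|\bar v|$. The path given by tameness in $A$ projects to the required path in $\oA$.
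\end{proof}

\begin{proposition}\label{quot}
Let $A$ be any Artin group of spherical type. There is an algorithm which, given $\alpha\in\Aut(\oA)$ and $u,v\in\oA$, decides whether $v=\alpha(x)^{-1}ux$ has a solution, finds one if so, and computes a finite generating set of the group
$$
C_\alpha(u)=\{x\in\oA:\alpha(x)^{-1}ux=u\}.
$$
\end{proposition}

\begin{proof}
Suppose first that $A$ is irreducible and not cyclic. Fix tame representatives of the finitely many outer classes, and a constant $K$ valid for all of them. By enumeration, find $g$ and a representative $\theta$ with $\alpha(x)=g^{-1}\theta(x)g$ for all $x$. The equation becomes $gv=\theta(x)^{-1}(gu)x$, so we may assume $\alpha=\theta$.

Form the finite graph whose vertices are the elements of length at most $K(|u|+|v|+1)$, with an edge labelled $s\in S$ from $y$ to $\theta(s)^{-1}ys$ whenever both are vertices. By tameness, the solutions are exactly the elements read along paths from $u$ to $v$. For $v=u$, a basis of the fundamental group of this graph at $u$ gives generators of $C_\theta(u)$.

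In general $\oA=G_1\times\dots\times G_m$, where the $G_i$ are the central quotients of the non-cyclic irreducible factors of $A$. Each $G_i$ has trivial centre, and we check that it is directly indecomposable. It is acylindrically hyperbolic~\cite{CW}, so it is not a product of two infinite groups~\cite[Corollary 7.3]{Os}. An element of a finite direct factor commutes with a power of each generator, so it is central by Lemma~\ref{twist}, and hence trivial.

A decomposition into centreless indecomposable factors is unique. So $\alpha$ permutes the $G_i$, and the equation splits according to the cycles of this permutation. Along a cycle $\alpha(G_i)=G_{i+1}$, with indices modulo $r$, it reads
$$
x_{i+1}=u_{i+1}^{-1}\,\alpha(x_i)\,v_{i+1}.
$$
These equations determine $x_2,\dots,x_r$ from $x_1$, and leave one condition $v'=\alpha^r(x_1)^{-1}u'x_1$, with computable $u',v'\in G_1$. This is an instance of the irreducible case. When $u=v$ we have $u'=v'$, and $(x_i)\mapsto x_1$ is an isomorphism between the groups of solutions, with computable inverse.
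\end{proof}

\begin{theorem}\label{tcp}
Every Artin group of spherical type has solvable twisted conjugacy problem.
\end{theorem}

\begin{proof}
Let $\varphi\in\Aut(A)$ and $u,v\in A$ be given, and let $\alpha$ be the induced automorphism of $\oA$. Apply Proposition~\ref{quot} to $\alpha$, $\bar u$ and $\bar v$. If there is no solution in $\oA$, there is none in $A$. Otherwise lift a solution to $x_0\in A$, and replace $v$ by its twisted conjugate $\varphi(x_0)vx_0^{-1}$. Now $v=uc$, for a computable element $c$ of the free abelian group $Z(A)$.

Any solution of $v=\varphi(x)^{-1}ux$ lies in the preimage $H\leqslant A$ of $C_\alpha(\bar u)$. For $x\in H$ write
$$
\varphi(x)^{-1}ux=u\,\eta(x),\qquad\eta(x)\in Z(A).
$$
The map $\eta$ is a homomorphism, because its values are central. The group $H$ is generated by a basis of $Z(A)$ and lifts of the computed generators of $C_\alpha(\bar u)$. So we can compute generators of $\eta(H)$ and decide by linear algebra whether $c\in\eta(H)$. This holds if and only if $u$ and $v$ are $\varphi$-twisted conjugate, and in that case we also obtain a solution $x$.
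\end{proof}

\section{The conjugacy problem for some extensions of Artin groups}

\begin{theorem}\label{od}
If $A$ is an irreducible Artin group of spherical type, every finitely generated subgroup $\Lambda\leqslant\Aut(A)$ is orbit decidable.
\end{theorem}

\begin{proof}
We may assume that $A$ is not cyclic. The homomorphism $\Lambda\to\Out(\oA)\times\Aut(Z(A))$ has finite target, and it is computable by enumeration. So we can compute generators of its kernel $\Lambda_0$, and coset representatives $\alpha_1,\dots,\alpha_r$.

Each element of $\Lambda_0$ is the product of an inner automorphism and a map $T_\mu(x)=xz^{\mu(x)}$, for a unique homomorphism $\mu\colon A\to\Z$ with $\mu(z)=0$. The homomorphisms that occur form a group $\mathcal M$, for which we can compute generators. Thus $v$ is conjugate to an image of $u$ under $\Lambda$ if and only if, for some $i$, it is conjugate to $\alpha_i(u)z^a$ with $a$ in the subgroup $\{\mu(\alpha_i(u)):\mu\in\mathcal M\}$ of $\Z$. For each $i$, comparing degrees leaves at most one value of $a$. We test whether it lies in this subgroup, and then solve one instance of the conjugacy problem in $A$.
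\end{proof}

The subgroup of $\Aut(A)$ induced by a finitely generated extension is finitely generated. So Theorems~\ref{ses}, \ref{tcp} and~\ref{od} give our last result.

\begin{theorem}\label{cp}
Every extension $1\to A\to E\to H\to1$, with $A$ an irreducible Artin group of spherical type and $H$ torsion-free hyperbolic, has solvable conjugacy problem. $\Box$
\end{theorem}

Irreducibility cannot be dropped in Theorems~\ref{od} and~\ref{cp}. The group $\Z^4$ is an Artin group of spherical type, and it has an extension by a finitely generated free group with unsolvable conjugacy problem~\cite{BMV}.

\begin{thebibliography}{99}

\bibitem{Al} D. Allcock, Asphericity of moduli spaces via curvature, \emph{J. Differential Geom.} 55 (2000).

\bibitem{AB} J. Alonso, M. Bridson, Semihyperbolic groups, \emph{Proc. London Math. Soc.} 70 (1995).

\bibitem{BHH} G. Barthel, F. Hirzebruch, T. H\"ofer, \emph{Geradenkonfigurationen und Algebraische Fl\"achen}, Vieweg, 1987.

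\bibitem{BHS} J. Behrstock, M. Hagen, A. Sisto, Hierarchically hyperbolic spaces II, \emph{Pacific J. Math.} 299 (2019).

\bibitem{Bel} I. Belegradek, Complex hyperbolic hyperplane complements, \emph{Math. Ann.} 353 (2012).

\bibitem{BH} I. Belegradek, G. C. Hruska, Hyperplane arrangements in negatively curved manifolds and relative hyperbolicity, arXiv:1008.4745.

\bibitem{Be} D. Bessis, Finite complex reflection arrangements are $K(\pi,1)$, \emph{Ann. of Math.} 181 (2015).

\bibitem{BV} M. Blufstein, M. Valiunas, On the twisted conjugacy problem for large-type Artin groups, arXiv:2411.05493.

\bibitem{BMV} O. Bogopolski, A. Martino, E. Ventura, Orbit decidability and the conjugacy problem for some extensions of groups, \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem{BS} E. Brieskorn, K. Saito, Artin-Gruppen und Coxeter-Gruppen, \emph{Invent. Math.} 17 (1972).

\bibitem{BMR} M. Brou\'e, G. Malle, R. Rouquier, Complex reflection groups, braid groups, Hecke algebras, \emph{J. Reine Angew. Math.} 500 (1998).

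\bibitem{CW} M. Calvez, B. Wiest, Acylindrical hyperbolicity and Artin--Tits groups of spherical type, \emph{Geom. Dedicata} 191 (2017).

\bibitem{CP} F. Castel, L. Paris, Endomorphisms of Artin groups of type $D$, arXiv:2307.02880.

\bibitem{CCGHO} J. Chalopin, V. Chepoi, A. Genevois, H. Hirai, D. Osajda, Helly groups, \emph{Geom. Topol.} 29 (2025).

\bibitem{CC} R. Charney, J. Crisp, Automorphism groups of some affine and finite type Artin groups, \emph{Math. Res. Lett.} 12 (2005).

\bibitem{CHL} W. Couwenberg, G. Heckman, E. Looijenga, Geometric structures on the complement of a projective arrangement, \emph{Publ. Math. IH\'ES} 101 (2005).

\bibitem{Cr1} G. Crowe, Twisted conjugacy in dihedral Artin groups I: Torus knot groups, \emph{J. Groups Complex. Cryptol.} 17 (2025).

\bibitem{Cr2} G. Crowe, Twisted conjugacy in dihedral Artin groups II: Baumslag Solitar groups $\mathrm{BS}(n,n)$, arXiv:2404.04705.

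\bibitem{CGGW} M. Cumplido, V. Gebhardt, J. Gonz\'alez-Meneses, B. Wiest, On parabolic subgroups of Artin--Tits groups of spherical type, \emph{Adv. Math.} 352 (2019).

\bibitem{De} P. Deligne, Les immeubles des groupes de tresses g\'en\'eralis\'es, \emph{Invent. Math.} 17 (1972).

\bibitem{DG} J. Dyer, E. Grossman, The automorphism groups of the braid groups, \emph{Amer. J. Math.} 103 (1981).

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GHMR} N. Gilbert, J. Howie, V. Metaftsis, E. Raptis, Tree actions of automorphism groups, \emph{J. Group Theory} 3 (2000).

\bibitem{Go} E. Godelle, Normalisateur et groupe d'Artin de type sph\'erique, \emph{J. Algebra} 269 (2003).

\bibitem{GMV} J. Gonz\'alez-Meneses, E. Ventura, Twisted conjugacy in braid groups, \emph{Israel J. Math.} 201 (2014).

\bibitem{HHP} T. Haettel, N. Hoda, H. Petyt, Coarse injectivity, hierarchical hyperbolicity and semihyperbolicity, \emph{Geom. Topol.} 27 (2023).

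\bibitem{HO} J. Huang, D. Osajda, Helly meets Garside and Artin, \emph{Invent. Math.} 225 (2021).

\bibitem{KNS} R. Kobayashi, S. Nakamura, F. Sakai, A numerical characterization of ball quotients for normal surfaces with branch loci, \emph{Proc. Japan Acad. Ser. A} 65 (1989).

\bibitem{Ko} M. Korkmaz, Automorphisms of complexes of curves on punctured spheres and on punctured tori, \emph{Topology Appl.} 95 (1999).

\bibitem{La} U. Lang, Injective hulls of certain discrete metric spaces and groups, \emph{J. Topol. Anal.} 5 (2013).

\bibitem{LL} E.-K. Lee, S. J. Lee, Abelian subgroups of Garside groups, \emph{Comm. Algebra} 36 (2008).

\bibitem{MH} C. Maclachlan, W. Harvey, On mapping-class groups and Teichm\"uller spaces, \emph{Proc. London Math. Soc.} 30 (1975).

\bibitem{OS} P. Orlik, L. Solomon, Discriminants in the invariant theory of reflection groups, \emph{Nagoya Math. J.} 109 (1988).

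\bibitem{Os} D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{PS} L. Paris, I. Soroko, Automorphisms of the Artin group of type $D_5$, arXiv:2606.26082.

\bibitem{So} I. Soroko, Artin groups of types $F_4$ and $H_4$ are not commensurable with that of type $D_4$, \emph{Topology Appl.} 300 (2021).

\bibitem{Sp} T. A. Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} 25 (1974).

\end{thebibliography}

\end{document}
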